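\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newenvironment{exmp}{\begin{example}\rm}{\end{example}}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hD}{\hat{\Delta}}
\newcommand{\hp}{\hat{\pi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{var}

\title{A Short Proof of Analyticity of Entropy Rate\\ of Hidden Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Han and Marcus that
the entropy rate of a hidden Markov chain is analytic in the
transition probabilities. The hypotheses are the original ones, so
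zero columns are allowed. One quadratic inequality gives an invariant
cone of complex vectors, and one linear extrapolation inside the cone
gives exponential forgetting. No projective metric, contraction
theorem or spectral theory is used. We then obtain a closed-form
domain of analyticity, and recover the analyticity of the law of the
hidden Markov chain.
\end{abstract}

\section{Introduction}

Let $Y$ be a stationary Markov chain on $\{1,\ldots,B\}$ with
transition matrix $\Delta$, and let $\Phi$ map the states onto a set
of symbols $\{1,\ldots,A\}$. The process $Z=\Phi(Y)$ is called a
\emph{hidden Markov chain}. Writing $z_m^n$ for the word
$z_m\cdots z_n$ and $p$ for the distribution of $Z$, its entropy rate
is
$$
H(Z)=\lim_{n\to\infty}-E_p\big(\log p(z_0|z_{-n}^{-1})\big).
$$

Blackwell~\cite{bl57} expressed $H(Z)$ as an integral, but against a
measure that is hard to describe, and the formula does not show how
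$H(Z)$ depends on $\Delta$. Han and Marcus proved the following
\cite[Theorem 1.1]{hm06}.

\begin{thm}\label{main}
Let the entries of $\Delta$ be analytic functions of a real vector
$\vec\eps$. Assume that the stochastic matrix
$\hD=\Delta(\vec\eps_0)$ has these two properties:
\begin{enumerate}
\item for each symbol $a$, some state in $\Phi^{-1}(a)$ has a strictly
positive column;
\item a column that is not strictly positive is zero.
\end{enumerate}
Then $\vec\eps\mapsto H(Z)$ is real analytic at $\vec\eps_0$.
\end{thm}

When $\hD$ has zero columns, $\Delta(\vec\eps)$ may fail to be
stochastic for some $\vec\eps$ near $\vec\eps_0$. As in~\cite{hm06},
the conclusion then means that $H(Z)$ agrees with a convergent power
series at all nearby parameters for which it is defined.

The plan of the proof in~\cite{hm06}, whose main idea is credited
there to Peres~\cite{pe92}, is to make $\Delta$ complex and to show
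that conditional probabilities forget the past faster than the total
mass of the complex ``probabilities'' grows. We keep this plan. The
work lies in the forgetting, which in~\cite{hm06} takes five steps:
Birkhoff's contraction theorem for the Hilbert metric, a comparison of
that metric with the Euclidean one, a passage to long blocks of
symbols, an extension of the contraction to a complex neighborhood,
and an induction that keeps complex orbits close to real ones. For
strictly positive $\hD$, Han, Marcus and Peres~\cite{hmp09} avoid the
blocks by proving a contraction theorem for a complex Hilbert metric;
the tracking of orbits remains. Continuous alphabets and state spaces
are treated, again through stability of the complexified filter,
in~\cite{hm12,td19}.

Here those five steps are replaced by Lemmas~\ref{cone}
and~\ref{forget}, each proved from scratch in a few lines. We let the
matrices act on column vectors, where zero columns cause no trouble,
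and we never compare a complex orbit with a real one. We also do not
show that any map is a contraction. It is enough to follow the range
of one scalar function, and that range shrinks for a linear reason.

The ingredients have precedents. Our cone is a subcone of Rugh's
complexified orthant $\{h:\re(h_i\bar h_j)\ge0\}$~\cite{ru10}.
Rugh~\cite{ru10} and Dubois~\cite{du09} proved general contraction
principles for complex cones by means of projective gauges, and it is
noted in~\cite{hmp09} that Dubois' metric could be applied to entropy
rate. Lemma~\ref{forget} is an elementary substitute for those
principles; the closest statement is~\cite[Example 1]{du09}, which
starts from the same kind of margin inside a cone. Following the
oscillation of a ratio goes back to Hopf~\cite{ho63}, and the
extrapolation is modeled on the proof of the Earle--Hamilton fixed
point theorem~\cite{eh70}. None of these results is used below.

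Section~\ref{iteration} contains the two lemmas.
Section~\ref{background} lists the standard facts on analytic
functions that we need, and Section~\ref{proof} completes the proof of
Theorem~\ref{main}. The last two sections are supplements.
Section~\ref{domain} gives an explicit domain of analyticity.
Section~\ref{strong} shows that the law of $Z$ is analytic, a result
proved in~\cite[Section 8]{hm06} using equilibrium states.

\section{Iteration on a Complex Cone}\label{iteration}

From now on $\hD$ is fixed, $\delta$ is its smallest positive entry,
and $\Delta$ is a variable \emph{complex} $B\times B$ matrix. For
matrices of any shape we use the submultiplicative norm
$\|M\|=\max_i\sum_j|M(i,j)|$. It is the maximum norm on column vectors
and the sum norm on row vectors. The column of ones is $\one$.

Let $\Delta_a$ be $\Delta$ with the columns outside $\Phi^{-1}(a)$
replaced by zero. For a word $w=a_1\cdots a_n$, put $|w|=n$ and
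$\Delta_w=\Delta_{a_1}\cdots\Delta_{a_n}$. The empty word gives the
identity matrix.

Choose a positive column of $\hD$, and let $e$ be the row vector with
$\delta$ in that position and $0$ elsewhere. Then
$\|\hD-\one e\|=1-\delta$. So for $\|\Delta-\hD\|<\delta$ the row
vector
$$
\pi=e\,(I-\Delta+\one e)^{-1}
$$
is defined and is analytic in $\Delta$. If $\Delta$ is stochastic,
every stationary distribution $s$ satisfies $s(I-\Delta+\one e)=e$,
and hence equals $\pi$. Thus
$$
p(w)=\pi\Delta_w\one
$$
extends the word probabilities of $Z$ to complex $\Delta$. We write
$\hp$ for the value of $\pi$ at $\hD$.

For a column vector $h\in\C^B$ let $q(h)=\min_{k,l}\re(h_k\bar h_l)$,
and define
$$
K=\{h\ne0:\ q(h)\ge\tfrac12\delta^2\|h\|^2\}.
$$
This cone contains $\one$ and is invariant under multiplication by
nonzero complex numbers. For real row vectors $x,y$ we have
\begin{equation}\label{quad}
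\re\big(xh\cdot\overline{yh}\big)=\sum_{k,l}x_ky_l\re(h_k\bar h_l).
\end{equation}
If $h\in K$ and $x,y\ge0$, every term on the right is nonnegative.

The first lemma says that each $\Delta_a$ maps $K$ into itself with
room to spare.

\begin{lem}\label{cone}
There are $\eta\in(0,\delta)$ and a compact set
$E\subset\C\setminus(-\infty,0]$ such that, for
$\|\Delta-\hD\|\le\eta$, every symbol $a$ and every $h\in K$:
\begin{enumerate}
\item[(i)] $\Delta_ah+v\in K$ whenever $\|v\|\le2\eta\|\Delta_ah\|$;
\item[(ii)] $\pi h\neq0$, and $r_a(h):=\pi\Delta_ah/\pi h$ lies in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
By homogeneity we may restrict $h$ to the compact set
$S=\{h\in K:\|h\|=1\}$. Put $g=\hD_ah$. Among the positive columns of
$\hD_a$, which exist by condition 1, let the $k$-th be one with
$m=|h_k|$ largest. Then $m^2\ge q(h)>0$. By condition 2 the columns
that are not positive vanish, so $\|g\|\le m$. Apply (\ref{quad}) to
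any two rows of $\hD_a$ and keep only the term $(k,k)$. This gives
\begin{equation}\label{gain}
q(g)\ge\delta^2m^2>\tfrac12\delta^2\|g\|^2 .
\end{equation}
Apply (\ref{quad}) also to the nonzero nonnegative rows $\hp\hD_a$ and
$\hp$. We find that the strict inequalities
$$
q(\Delta_ah+v)>\tfrac12\delta^2\|\Delta_ah+v\|^2,
\qquad
\re\big(\pi\Delta_ah\cdot\overline{\pi h}\big)>0
$$
hold for all $a$ and all $h\in S$ when $\Delta=\hD$ and $v=0$. Since
$S$ is compact, there is $\eta\in(0,\delta)$ such that they still hold
when $\|\Delta-\hD\|\le\eta$ and $\|v\|\le4\eta$. The first gives (i),
because $\|\Delta_ah\|\le2$. The second shows that $\pi h\ne0$ and
$\re r_a(h)>0$. Take for $E$ the set of all these values $r_a(h)$,
which is a continuous image of a compact set.
\end{proof}

In particular $\Delta_wK\subset K$ for every word $w$. The second
lemma turns the spare room into forgetting.

\begin{lem}\label{forget}
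For $\|\Delta-\hD\|\le\eta$, every symbol $a$ and every word $w$,
$$
\diam r_a(\Delta_wK)\le(1+\eta)^{-|w|}\diam E .
$$
\end{lem}

\begin{proof}
For the empty word this is Lemma~\ref{cone}(ii). To pass from $w$ to
$wb$, where $b$ is a symbol, put
$$
\varphi(h)=r_a(\Delta_wh)=\frac{\pi\Delta_a\Delta_wh}{\pi\Delta_wh},
\qquad h\in K .
$$
We must show that $(1+\eta)\diam\varphi(\Delta_bK)\le\diam\varphi(K)$.

Take $g,g'\in\Delta_bK$. Rescaling them does not change $\varphi$, so
we may assume that both lie on the hyperplane $\{h:\pi\Delta_wh=1\}$.
Label them so that $\|g'\|\le\|g\|$. The point
$$
h=g+\eta(g-g')
$$
lies on the same hyperplane, and it lies in $K$ by
Lemma~\ref{cone}(i). On that hyperplane $\varphi$ coincides with its
numerator, which is linear. Since $h-g'=(1+\eta)(g-g')$,
$$
(1+\eta)\,|\varphi(g)-\varphi(g')|=|\varphi(h)-\varphi(g')|
\le\diam\varphi(K). \qedhere
$$
\end{proof}

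\section{Background on Analyticity}\label{background}

We use two textbook facts. The first is Weierstrass' theorem: a
locally uniform limit of complex analytic functions on an open subset
of $\C^N$ is complex analytic (see~\cite{ta02}). The second is that
the principal branch of $\log$ is analytic on
$\C\setminus(-\infty,0]$, and therefore bounded and Lipschitz on each
compact subset of it.

A composition of analytic maps is analytic. So, to prove
Theorem~\ref{main}, it suffices to find a complex analytic function of
the entries of $\Delta$, defined near $\hD$, that equals $H(Z)$
whenever $\Delta$ is stochastic.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $\Omega=\{\Delta:\|\Delta-\hD\|<\eta\}$. For symbols $a,b$ and a
possibly empty word $w$, define
$$
G(a)=\log r_a(\one),\qquad
G(awb)=\log r_a(\Delta_w\Delta_b\one)-\log r_a(\Delta_w\one).
$$
By Lemma~\ref{cone}, this defines an analytic function $G(u)$ on
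$\Omega$ for every nonempty word $u$. Both $\one$ and $\Delta_b\one$
lie in $K$, and $\log$ is bounded and Lipschitz on $E$. So
Lemma~\ref{forget} gives a constant $C$ such that, for all $u$ and all
$\Delta\in\Omega$,
\begin{equation}\label{decay}
|G(u)|\le C(1+\eta)^{-|u|}.
\end{equation}

Let $|M|$ denote the entrywise absolute value of $M$. Since
$\sum_a|\Delta_a|=|\Delta|$,
\begin{equation}\label{mass}
\sum_{|u|=n}|p(u)|\le|\pi|\,|\Delta|^n\one\le\|\pi\|\,\|\Delta\|^n .
\end{equation}
On $\Omega$ we have $\|\Delta\|<1+\eta$. By (\ref{decay}) and
(\ref{mass}), the series
\begin{equation}\label{series}
F(\Delta)=-\sum_{n\ge1}\ \sum_{|u|=n}p(u)\,G(u)
\end{equation}
is dominated on each compact subset of $\Omega$ by a convergent
geometric series. Hence $F$ is analytic on $\Omega$.

Finally, let $\Delta\in\Omega$ be stochastic. Every $p(w)$ is positive
by Lemma~\ref{cone}, and $r_a(\Delta_w\one)=p(aw)/p(w)$. Therefore
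$G(a)=\log p(a)$ and
$$
G(awb)=\log\frac{p(awb)\,p(w)}{p(wb)\,p(aw)}
=\log p(b|aw)-\log p(b|w).
$$
These terms telescope:
\begin{equation}\label{telescope}
\log p(z_0|z_{-n}^{-1})=\sum_{k=0}^nG(z_{-k}^0).
\end{equation}
Taking expectations and letting $n\to\infty$ gives $H(Z)=F(\Delta)$.
This proves Theorem~\ref{main}. \qed

\begin{exmp}\label{bsc}
The following example from~\cite{hm06} shows why zero columns matter.
Send a binary Markov chain with strictly positive transition matrix
$\Pi$ through a binary symmetric channel with crossover probability
$\eps$. The states are the pairs $(y,x)$ of an input bit and a noise
bit, $\Phi(y,x)=y\oplus x$, and
$$
\Delta\big((y,x),(y',x')\big)=\Pi(y,y')\,\eps^{x'}(1-\eps)^{1-x'} .
$$
At $\eps=0$ the two columns with $x'=1$ vanish. The other two are
positive, and there is one for each symbol. So $H(Z)$ is jointly
analytic in $\Pi$ and $\eps$ at the noiseless channel.
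\end{exmp}

\section{Domain of Analyticity}\label{domain}

The series (\ref{series}) converges on the ball of radius $\eta$ about
$\hD$ for any $\eta$ that works in Lemma~\ref{cone}. Replacing
compactness by arithmetic gives a radius that depends only on
$\delta$.

\begin{pr}\label{radius}
Lemma~\ref{cone} holds with $\eta=\delta^3/40$. Consequently $H(Z)$
extends analytically to the complex ball $\|\Delta-\hD\|<\delta^3/40$.
\end{pr}

\begin{proof}
Take $h\in S$, with $g$ and $m$ as in the proof of Lemma~\ref{cone}.
Since $m\ge\delta/\sqrt2$, we have $\eta\le\delta^2m/28$.

For (i), let $g'=\Delta_ah+v$. Then
$\|g'-g\|\le\eta+2\eta(1+\eta)\le\delta^2m/8$. Using $\|g\|\le m$ and
(\ref{gain}),
$$
q(g')\ge\big(1-\tfrac14-\tfrac1{64}\big)\delta^2m^2
>\tfrac12\delta^2\big(\tfrac98m\big)^2\ge\tfrac12\delta^2\|g'\|^2 .
$$

For (ii), the identity $(\pi-\hp)(I-\Delta+\one e)=\hp(\Delta-\hD)$
gives $\|\pi-\hp\|\le\eta/(\delta-\eta)\le\delta^2/39$. By
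(\ref{quad}) we have $|\hp h|^2\ge q(h)\ge\delta^2/2$ and
$|\hp g|^2\ge q(g)\ge\delta^2m^2$. Hence
$$
|\pi h-\hp h|\le\frac{\delta^2}{39}\le\frac{|\hp h|}{10},
\qquad
|\pi\Delta_ah-\hp g|\le\frac{\delta^2m}{39}+\frac{40}{39}\,\eta
\le\frac{|\hp g|}{10}.
$$
So $\pi h\ne0$ and
$$
r_a(h)=\frac{\hp g}{\hp h}\cdot\frac{1+\alpha}{1+\beta},
\qquad|\alpha|,|\beta|\le\tfrac1{10}.
$$
The first factor ranges over a compact subset of the open right half
plane, and the second has argument less than $12^\circ$ in absolute
value. All such products form a compact set $E$ that misses
$(-\infty,0]$.
\end{proof}

In Example~\ref{bsc} we have $\|\Delta(\eps)-\Delta(0)\|=2|\eps|$. The
Taylor series of $H(Z)$ at $\eps=0$ therefore has radius of
convergence at least $(\min_{y,y'}\Pi(y,y'))^3/80$. This general bound
is crude, and we do not claim that it improves on the estimates
designed for this channel in~\cite{hm06,hmp09}.

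\section{Analyticity of the Law of the Chain}\label{strong}

Let $\mathcal X$ be the space of left infinite symbol sequences
$z=z_{-\infty}^0$, and let $\nu$ be the law of $Z_{-\infty}^0$. For
$f:\mathcal X\to\C$, let $\var_nf$ be the supremum of $|f(z)-f(z')|$
over pairs that agree in coordinates $-n,\ldots,0$. For $0<\theta<1$,
let $F^\theta$ be the Banach space of functions with finite norm
$$
\|f\|_\theta=\max\Big(\sup|f|,\ \sup_{n\ge0}\theta^{-n}\var_nf\Big).
$$
The next result is~\cite[Theorem 8.1]{hm06}, with the H\"older
constant now supplied by Lemma~\ref{forget}. We use Weierstrass'
theorem for Banach space valued functions, where it follows from
Cauchy's formula in the same way.

\begin{thm}\label{law}
Let $\hD$ satisfy conditions 1 and 2 of Theorem~\ref{main}.
\begin{enumerate}
\item For $(1+\eta)^{-1}<\theta<1$, the map
$\Delta\mapsto\log p(z_0|z_{-\infty}^{-1})$ extends to an analytic map
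from $\Omega$ to $F^\theta$.
\item For every $0<\theta<1$, the map $\Delta\mapsto\nu$ extends to an
analytic map from a complex neighborhood of $\hD$ to the dual space
$(F^\theta)^*$.
\end{enumerate}
\end{thm}

\begin{proof}
The function $z\mapsto G(z_{-k}^0)$ is a finite linear combination of
indicators of cylinder sets, with coefficients analytic in $\Delta$.
By (\ref{decay}), its norm in $F^\theta$ is at most
$2C(\theta(1+\eta))^{-k}$. So $\sum_kG(z_{-k}^0)$ converges in
$F^\theta$, uniformly on $\Omega$, and part 1 follows from
(\ref{telescope}).

For part 2, given $f\in F^\theta$, let
$f_n(z_{-n}^0)=f(\cdots111\,z_{-n}^0)$ and $f_{-1}=0$. Then
$|f_n-f_{n-1}|\le\theta^{n-1}\|f\|_\theta$ for $n\ge0$. The functional
$$
\Lambda_n(f)=\sum_{z_{-n}^0}p(z_{-n}^0)
\big(f_n(z_{-n}^0)-f_{n-1}(z_{-n+1}^0)\big)
$$
is a finite linear combination of point evaluations, with coefficients
analytic in $\Delta$. By (\ref{mass}), its norm is at most
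$\|\pi\|\,\|\Delta\|^{n+1}\theta^{n-1}$. Since $\|\hD\|=1$, the series
$\sum_n\Lambda_n$ converges in $(F^\theta)^*$, uniformly near $\hD$.
For stochastic $\Delta$ its partial sums at $f$ are $\int f_n\,d\nu$,
and these tend to $\int f\,d\nu$.
\end{proof}

\end{document}
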